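\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{proof}{\noindent{\sl Proof}\ }{\ $\diamondsuit$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Log}{{\rm Log}_p}
\begin{document}
\title{On the derivative of the Iwasawa power series\\ and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a prime $p\geq 5$ and an even character $\theta\neq 1$ of
${\rm Gal}(\Q(\mu_p)/\Q)\simeq(\Z/p\Z)^*$. The Kubota--Leopoldt
L-function of $\theta$ is described by a power series
$f(T,\theta)\in\Z_p[[T]]$:
$$\forall s\in\Z_p,\quad f((1+p)^s-1,\theta)=L_p(s,\theta).$$
By the theorem of Ferrero and Washington \cite{FW}, this series is not
divisible by $p$. Angl\`es (\cite{AN1}, Corollary 4.4) obtained the
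stronger result:
$$f'(T,\theta)\not\equiv 0\pmod p.$$
He writes $f(T,\theta)$, up to a change of variable and a factor depending
on an auxiliary prime $\ell$, as a sum of Mirimanoff power series, and
applies Sinnott's lemma on rational functions \cite{SIN} to their
derivatives. The prime $\ell$ is found through a trace computation in
$\Q(\zeta_\ell)$, a point count on a conic and Dirichlet's theorem on
primes in progressions. Sun \cite{SUN} extended the result to other
differential operators, working with $\Gamma$-transforms of measures
attached to rational functions. The further properties of $f(T,\theta)$
modulo $p$ established in \cite{AN2} and \cite{AR} rest on Sinnott's
lemma as well.

In this note we deduce Angl\`es' theorem (Corollary \ref{main}) from the
pigeonhole principle. By Iwasawa's construction of $f(T,\theta)$, its
coefficients modulo $(1+T)^{p^n}-1$, in the basis of powers of $1+T$, are
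sums of fractional parts. We exhibit three of these coefficients, at
exponents prime to $p$, whose second difference is exactly $-2$. If
$f'(T,\theta)$ vanished modulo $p$, all three would be divisible by $p$.

The use of such sums to study divisibility by $p$ goes back to Iwasawa
\cite{IW1}. The idea of comparing them so that only one pair $\pm\eta$ of
roots of unity contributes is due to Ferrero and Washington, whose argument
is the closest to ours. They isolate that pair by means of an
equidistribution theorem for $p$-adic digits (see \cite{LP} for an ergodic
proof), taking into account the linear relations between the $(p-1)$th
roots of unity. Our way of isolating it, which we have not found in the
literature, is the following. Let the points $1/p,2/p,\dots,(p-1)/p$ move
in small steps, with the two outer points moving outwards at least as fast
as any other point moves. Then these two leave the interval $(0,1)$ well
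before the rest.

Iwasawa's construction is the only result on $f(T,\theta)$ that we quote.
We need no equidistribution, no independence lemma and no auxiliary prime,
and the Ferrero--Washington theorem is reproved rather than assumed. The
proof occupies Sections 2 and 3. Section 4 applies the same lemmas to all
even characters of the first kind, including the trivial one, and so also
recovers Theorem 5.1 of \cite{AN1}.

\section{Notations}

We write $\omega:\Z_p^*\rightarrow\mu_{p-1}$ for the Teichm\"uller
character and $\Log$ for the $p$-adic logarithm. Dirichlet characters take
their values in $\overline{\Q_p}$.

Rational numbers are viewed both in $\mathbb R$ and in $\Q_p$; absolute
values and inequalities always refer to $\mathbb R$. The fractional part of
a real number $y$ is $\{y\}$. For $x\in\Q_p$, we let $\{x\}_p$ be the unique
element of $\Z[1/p]\cap[0,1)$ congruent to $x$ modulo $\Z_p$. Thus
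$\{x\}_p=\{y\}$ whenever $y\in\Z[1/p]$ and $x\equiv y\pmod{\Z_p}$.

Let $O$ be the ring of integers of a finite extension of $\Q_p$, with
uniformizer $\pi$, and put $\omega_n(T)=(1+T)^{p^n}-1$. For $F\in O[[T]]$,
division by $\omega_n(T)$ gives unique elements $c_n(F,j)\in O$ such that:
$$F(T)\equiv\sum_{j=0}^{p^n-1}c_n(F,j)(1+T)^j\pmod{\omega_n(T)}.$$
We define $c_n(F,j)$ for all $j\in\Z_p$ by reading $j$ modulo $p^n$.

\section{Fractional parts}

The first lemma provides the small steps.

\begin{lemma}\label{box}
Let $\varepsilon>0$. There exist $r\in\Z[1/p]$ with $0<r<\varepsilon$, and
elements $r_\eta\in\Z[1/p]$ for $\eta\in\mu_{p-1}$, such that:
$$r_\eta\equiv\eta r\pmod{\Z_p},\qquad |r_\eta|\leq r,\qquad r_{\pm1}=\pm r.$$
\end{lemma}

\begin{proof}
Attach to $x\in\Q_p/\Z_p$ the point $(\{\eta x\}_p)_\eta$ of the cube
$[0,1)^{p-1}$. Since $\Q_p/\Z_p$ is infinite, the pigeonhole principle gives
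$x\neq y$ in $\Q_p/\Z_p$ such that all the numbers
$$s_\eta=\{\eta x\}_p-\{\eta y\}_p$$
satisfy $|s_\eta|<\varepsilon$. They are non-zero, as
$s_\eta\equiv\eta(x-y)\pmod{\Z_p}$. Choose $\tau\in\mu_{p-1}$ with $|s_\tau|$
maximal. Exchanging $x$ and $y$ if necessary, we may assume $s_\tau>0$. Take
$r=s_\tau$, $r_{\pm1}=\pm r$, and $r_\eta=s_{\eta\tau}$ for $\eta\neq\pm1$.
\end{proof}

Let $q$ be a positive multiple of $p$ (only $q=p$ is needed for the main
theorem), and let $\chi$ be an odd Dirichlet character modulo $q$. Sums over
$a$ will run through the integers $0<a<q$ prime to $q$. Given $r$ and
$(r_\eta)$ as in Lemma \ref{box}, set $\kappa=1/(qr)$ and, for $k\in\Z$:
$$\Phi(k)=\sum_a\chi(a)\Bigl\{\frac aq-k\,r_{\omega(a)}\Bigr\}.$$

\begin{lemma}\label{jump}
There exist $A,B\in\overline{\Q_p}$, independent of $k$, such that:
$$\Phi(k)=\begin{cases}
A-kB&\text{if }-\kappa<k<\kappa,\\
A-kB+2&\text{if }\ \kappa<k<2\kappa.
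\end{cases}$$
\end{lemma}

\begin{proof}
Put $y_a=a/q-k\,r_{\omega(a)}$. The sum $\sum_a\chi(a)y_a$ has the form
$A-kB$, so we only have to find the integer parts of the $y_a$. In both
cases $|k\,r_{\omega(a)}|<2/q$, hence $0<y_a<1$ for $2\leq a\leq q-2$. The
two other points are:
$$y_1=\frac1q\Bigl(1-\frac k\kappa\Bigr),\qquad y_{q-1}=1-y_1.$$
In the first case they also lie in $(0,1)$. In the second case their integer
parts are $-1$ and $1$ respectively, so passing to fractional parts adds
$\chi(1)-\chi(-1)=2$.
\end{proof}

\section{$p$-adic L-functions}

\begin{lemma}\label{der}
Let $F\in O[[T]]$. If $c_n(F,j)$ is a unit for some $n\geq1$ and some
$j\in\Z_p^*$, then $F'(T)\not\equiv0\pmod\pi$.
\end{lemma}

\begin{proof}
Suppose that $F'\equiv0\pmod\pi$. Modulo $\pi$ we have
$\omega_n(T)\equiv T^{p^n}$, whose derivative is zero. Hence:
$$\sum_{j=1}^{p^n-1}j\,c_n(F,j)(1+T)^{j-1}\equiv0\pmod{(\pi,T^{p^n})}.$$
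The left side has degree less than $p^n$, so $\pi$ divides every
$j\,c_n(F,j)$.
\end{proof}

Let $\theta$ be even and non-trivial modulo $p$. Write $f=f(T,\theta)$ and
$\chi=\theta\omega^{-1}$, which is an odd character. For $b\in\Z_p^*$, put
$i(b)=\Log(b)/\Log(1+p)$. Iwasawa's construction (\cite{IW2}; \cite{WAS},
\S7.2, Proposition 7.6 and Theorem 7.10) states that for all $n\geq0$:
$$f\equiv-\sum_{b\in(\Z/p^{n+1}\Z)^*}\chi(b)\Bigl\{\frac b{p^{n+1}}\Bigr\}
(1+T)^{-i(b)}\pmod{\omega_n(T)},$$
the exponents being read modulo $p^n$. If $u\in1+p\Z_p$, the classes $b$
with $i(b)\equiv i(u)\pmod{p^n}$ are those of $\omega(a)u$,
$1\leq a\leq p-1$. Therefore:
\begin{equation}\label{coef}
c_n(f,-i(u))=-\sum_{a=1}^{p-1}\chi(a)\Bigl\{\frac{\omega(a)u}{p^{n+1}}\Bigr\}_p.
\end{equation}

\begin{theorem}\label{unit}
There exist $n\geq1$ and $j\equiv-1\pmod p$ such that $c_n(f,j)\in\Z_p^*$.
\end{theorem}

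\begin{proof}
We use Section 2 with $q=p$ and $\varepsilon=p^{-3}$, so that $\kappa>p^2$.
Write $r=v/p^{n+1}$ with $v$ an integer prime to $p$; then $n\geq3$. For
$k\in\Z$, set:
$$u_k=p^n-kv=v(\kappa-k).$$
The integers $k$ such that $u_k\equiv1+p\pmod{p^2}$ form a residue class $C$
modulo $p^2$, and $\kappa\notin C$. For $k\in C$ we have
$i(u_k)\equiv1\pmod p$ and:
$$\frac{\omega(a)u_k}{p^{n+1}}=\frac{\omega(a)}p-k\,\omega(a)r
\equiv\frac ap-k\,r_{\omega(a)}\pmod{\Z_p}.$$
So (\ref{coef}) becomes:
$$\forall k\in C,\quad\Phi(k)=-c_n(f,-i(u_k))\in\Z_p.$$
Now let $k$ be the largest element of $C$ below $\kappa$. Since $\kappa>p^2$:
$$-\kappa<k-p^2<k<\kappa<k+p^2<2\kappa.$$
Lemma \ref{jump} gives:
$$\Phi(k-p^2)-2\Phi(k)+\Phi(k+p^2)=2.$$
Hence one of these three values of $\Phi$ is not divisible by $p$.
\end{proof}

\begin{corollary}[Angl\`es]\label{main}
For every prime $p\geq5$ and every even non-trivial character $\theta$
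modulo $p$:
$$f'(T,\theta)\not\equiv0\pmod p.$$
\end{corollary}

\begin{proof}
Combine Theorem \ref{unit} and Lemma \ref{der}.
\end{proof}

\section{Other results}

We now allow any even character $\theta$ whose conductor is $d$ or $pd$,
with $d\geq1$ prime to $p$. Let $O$ be the ring of integers of
$\Q_p(\theta)$, and put:
$$q=pd,\qquad q_n=p^nq,\qquad\gamma=1+q,\qquad i(b)=\Log(b)/\Log(\gamma).$$
We view $\chi=\theta\omega^{-1}$ as an odd character modulo $q$. Let
$f=f(T,\theta)$ be the Iwasawa series of $\theta$, normalized by
$f(\gamma^s-1,\theta)=L_p(s,\theta)$, and let:
$$g=g(T,\theta)=\frac{T-q}{1+T}\,f(T,\theta).$$
In this setting Iwasawa's construction (\cite{WAS}, loc.\ cit.) reads as
follows. Set:
$$\xi_n=-\sum_{b\in(\Z/q_n\Z)^*}\chi(b)\Bigl\{\frac b{q_n}\Bigr\}(1+T)^{-i(b)}
\in\Q_p(\theta)[T]/(\omega_n(T)).$$
Then $g$ lies in $O[[T]]$ and reduces to $(1-\gamma(1+T)^{-1})\xi_n$ modulo
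$\omega_n(T)$. If $\theta\neq1$, then $f$ lies in $O[[T]]$ and reduces to
$\xi_n$.

For $a$ prime to $q$, choose an integer $\tilde a$ congruent to $a$ modulo
$d$ and to $\omega(a)$ modulo $p^{n+1}$; thus $\tilde a\equiv a\pmod q$. For
$u\in\Z$, put:
$$S_n(u)=\sum_a\chi(a)\Bigl\{\frac{\tilde au}{q_n}\Bigr\}.$$
If $u$ is prime to $q$, the classes $b$ with $i(b)\equiv i(u)\pmod{p^n}$ are
those of the $\tilde au$. As $i(\gamma)=1$ and $\chi(\gamma)=1$, we get for
such $u$:
\begin{align}
c_n(f,-i(u))&=-\chi(u)S_n(u)\qquad(\theta\neq1),\label{cf}\\
c_n(g,-i(u)-1)&=\chi(u)\bigl(\gamma S_n(u)-S_n(\gamma u)\bigr).\label{cg}
\end{align}
It costs nothing more to prescribe the exponent modulo any power of $p$
(compare \cite{SUN}).

\begin{theorem}\label{general}
Let $F=g$, or let $F=f$ and $\theta\neq1$. For all $m\geq1$ and
$j_0\in\Z_p$, there exist $n\geq m$ and $j\equiv j_0\pmod{p^m}$ such that
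$c_n(F,j)\in O^*$.
\end{theorem}

\begin{proof}
Put $h=p^{m+1}$ and use Section 2 with $\varepsilon=1/(\gamma qh)$, so that
$\kappa>\gamma h$. Write $r=v/p^{n+1}$ with $v$ an integer prime to $p$;
then $n>m$. For $k\in\Z$, set:
$$u_k=p^n-kdv=dv(\kappa-k).$$
We have $u_k/q_n=1/q-kr$ and
$\tilde ar-r_{\omega(a)}\in\Z[1/p]\cap\Z_p=\Z$. Moreover
$\gamma u_k=u_{\gamma k}+q_n$. Hence:
$$\forall k\in\Z,\quad S_n(u_k)=\Phi(k),\qquad S_n(\gamma u_k)=\Phi(\gamma k).$$
Let $w=\gamma^{-j_0}$ if $F=f$, and $w=\gamma^{-j_0-1}$ if $F=g$. The
integers $k$ such that $u_k\equiv w\pmod h$ form a residue class $C$ modulo
$h$. For $k\in C$, both $u_k$ and $u_{\gamma k}$ are prime to $q$; in
particular neither $\kappa$ nor $\kappa/\gamma$ belongs to $C$. Also, for
$k\in C$ and $u=u_k$, the exponent in (\ref{cf}) (if $F=f$) or in
(\ref{cg}) (if $F=g$) is congruent to $j_0$ modulo $p^m$.

Suppose $F=f$. By (\ref{cf}), $\Phi$ maps $C$ into $O$, and it is enough to
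show that it takes a unit value there. If $k$ is the largest element of $C$
below $\kappa$, Lemma \ref{jump} gives $\Phi(k-h)-2\Phi(k)+\Phi(k+h)=2$, and
we conclude as before.

Suppose $F=g$. By (\ref{cg}), the function
$\Psi(k)=\gamma\Phi(k)-\Phi(\gamma k)$ maps $C$ into $O$, and again we need a
unit value. Let $k$ be the largest element of $C$ below $\kappa/\gamma$.
Since $\kappa>\gamma h$ and $\gamma>2$:
$$0<\gamma k<\kappa<\gamma(k+h)<2\kappa,\qquad 0<k<k+h<\kappa.$$
Lemma \ref{jump} gives $\Psi(k)=qA$ and $\Psi(k+h)=qA-2$. One of these two
elements of $O$ is a unit.
\end{proof}

\begin{corollary}
We have $g'(T,\theta)\not\equiv0\pmod\pi$. If $\theta\neq1$, we also have
$f'(T,\theta)\not\equiv0\pmod\pi$.
\end{corollary}

\begin{proof}
Take $m=1$ and $j_0=1$ in Theorem \ref{general}, and apply Lemma \ref{der}.
\end{proof}

The first assertion is Theorem 5.1 of \cite{AN1}. It implies
$g(T,\theta)\not\equiv0\pmod\pi$, which is the Ferrero--Washington theorem
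for $p\geq5$.

\end{document}
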